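\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\F}{\mathbb F}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}
\title{The Optimal Adaptive Rate in Probabilistic Group Testing\\ under Sum Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the search for $k$ independently placed objects by questions that count the objects in a chosen set, with performance measured by the expected reduction in posterior entropy. Han, Rajan, Frazier and Jedynak showed that their non-adaptive dyadic policy learns $H_k=H(\Bin(k,\frac12))$ bits per question, and that no adaptive policy learns more than twice as much. We determine the optimal adaptive rate up to an additive error that vanishes as $k\to\infty$: it is $H_k+\frac12\log_2\ln k+o(1)$. The upper bound holds for every number of questions, and a new policy attains it once that number is at least $k^{10}$. Hence the dyadic policy is a $(1+o(1))$-approximation, although its additive loss is unbounded. We also show that it is a $\frac{10}7$-approximation for every $k$. As consequences, adaptive coin weighing with $M$ coins requires $(2-o(1))M/\log_2M$ weighings, which is sharp, and the feedback sum capacity of the $k$-user binary adder channel is determined up to $o(1)$.
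\end{abstract}

\section{Introduction}

Suppose that $k$ objects are placed on the real line, independently and according to a known density. A question is a set, and its answer is the number of objects in that set. After $N$ questions we would like the posterior entropy of the locations to be small. A policy is non-adaptive if its questions are fixed beforehand, and adaptive if they may depend on earlier answers.

Han, Rajan, Frazier and Jedynak \cite{HRFJ} introduced this problem and solved its non-adaptive version. Their dyadic policy is optimal there, and learns $H_k\approx\frac12\log k$ bits per question. For adaptive policies they gave the upper bound $\log(k+1)$, which leaves a factor of two undecided.

In this paper we close that gap. We first show that no adaptive policy learns more than $H_k+\frac12\log\ln k+o(1)$ bits per question. We then construct an adaptive policy, called the coordinated policy, that learns this much. It uses the low-order digits of the answers to build up posterior dependence among the objects, and it uses that dependence to multiply the variance of later answers by about $\ln k$.

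\subsection{Literature Review}

Three lines of work are relevant.

The first is search under entropy loss. The single-object problem was treated in \cite{JFS}, and the multiple-object problem in \cite{HRFJ}. We know of no later improvement of the factor two in \cite{HRFJ}.

The second is coin weighing with a spring scale. Erd\H os and R\'enyi \cite{ER} proved that non-adaptive strategies need $(2-o(1))M/\log M$ weighings to find the counterfeit coins among $M$. Lindstr\"om \cite{Lind} and Cantor and Mills \cite{CM} attained this bound. For adaptive strategies the counting bound is half as large, and Martinsson and Su \cite{MS} describe the optimal constant as a central open problem.

The third is multiple-access communication with feedback. The binary adder channel is understood without feedback \cite{CW}, and with feedback for two users \cite{Willems}. The work closest to ours concerns the Gaussian channel. There Kramer \cite{Kramer02} found a feedback gain of order $\log\log k$ using a linear scheme, Sula, Gastpar and Kramer \cite{SGK} proved that scheme optimal, and Kramer \cite{Kramer21} reduced a factor-two bound on the gain to about $1.54$. Their converse rests on the dependence balance inequality of Hekstra and Willems \cite{HW}, in the multi-user form of \cite{KG}. Our upper bound uses the same inequality, which is \eqref{eq:balance} below, and combines it with Pinsker's inequality.

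The Gaussian scheme transmits real linear combinations, which are unavailable with binary inputs, so our lower bound needs a different construction. It borrows several ideas:
\begin{itemize}
\item cooperation across consecutive blocks, from Cover and Leung \cite{CL};
\item decoding sums of messages in place of the messages, from Nazer and Gastpar \cite{NG};
\item reading integers from Fourier coefficients of Boolean functions, as in the weighing designs of \cite{Lind,Bshouty};
\item selecting correlated words from independent codebooks \cite{Marton}, which we do by the exponential race of \cite{LE,LA}.
\end{itemize}

\subsection{Applications}

Our upper bound needs only the independence of the objects, so it applies to coin weighing. Corollary~\ref{cor:coins} shows that the constant $2$ of Erd\H os and R\'enyi is also correct for adaptive strategies. It also gives the lower bound $(2-o(1))\log\binom Md/\log d$ when exactly $d$ coins are counterfeit. For $d\to\infty$ and $M/d\to\infty$, this matches the adaptive algorithm of Bshouty \cite{Bshouty}.

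Both of our bounds apply to the $k$-user binary adder channel with feedback. Corollary~\ref{cor:mac} gives its sum capacity up to $o(1)$.

\section{Problem Formulation and Summary of Main Results}
\label{sec:formulation}

We use the model of \cite{HRFJ}. The locations $\theta_1,\dots,\theta_k$ are i.i.d.\ with a density of finite differential entropy and with distribution function $F_0$. A policy $\pi$ chooses the $n$th question $A_n\subset\mathbb R$ measurably from an independent uniform seed $Z$ and the earlier answers $X_{1:n-1}$. The answer is $X_n=\#\{i:\theta_i\in A_n\}$. With $p_n$ the posterior density of $\theta=(\theta_1,\dots,\theta_k)$ after $n$ questions, the rate of $\pi$ and the optimal rate are
\[
R(\pi,N)=\frac{H(p_0)-E^\pi[H(p_N)]}{N},\qquad R^*(k,N)=\sup_\pi R(\pi,N).
\]
We write $\log$ for the base-two logarithm and $\ln$ for the natural one. Entropies are in bits, and all implied constants are absolute. Since $\pi$ denotes a policy, we write $\kappa=8.539\ldots$ for the product of the circle constant and $e$.

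The posterior is the prior restricted to the cell of locations consistent with the answers. Thus $\log p_0(\theta)-\log p_N(\theta)$ is the logarithm of the prior probability of that cell. Taking expectations gives, as in \cite{HRFJ},
\begin{equation}\label{eq:rate}
R(\pi,N)=H(X_{1:N}\mid Z)/N .
\end{equation}

The dyadic policy $\pi_D$ asks, at step $n$, how many of the numbers $F_0(\theta_i)$ have $n$th binary digit one. A greedy policy $\pi_G$ minimizes the expected entropy one step ahead. The main result of \cite{HRFJ} is
\[
\log(k+1)\ge R^*(k,N)\ge R(\pi_G,N)\ge R(\pi_D,N)=H_k\ge\tfrac12\log(k+1),
\]
where $H_k=H(\Bin(k,\frac12))$ is the optimal non-adaptive rate. We will use the known estimates
\begin{equation}\label{eq:Hk}
H_k\ge\tfrac12\log(4k),\qquad H_k=\tfrac12\log(\kappa k/2)+O(1/k),
\end{equation}
from \cite{HV} and \cite{ALY} respectively.

Our main results are as follows. For all sufficiently large $k$ and all $N\ge k^{10}$, the coordinated policy $\pi_C$ satisfies
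\begin{equation}\label{eq:main}
\begin{split}
H_k+\tfrac12\log\ln k+O\Big(\frac{\log\log k}{\log k}\Big)&\ge R^*(k,N)\ge R(\pi_C,N)\\
&\ge H_k+\tfrac12\log\ln k-O\Big(\frac{(\log\log k)^{3/2}}{\sqrt{\log k}}\Big).
\end{split}
\end{equation}
The first inequality holds for every $N\ge1$. Moreover, for all $k\ge1$ and $N\ge1$,
\begin{equation}\label{eq:ratio}
R(\pi_G,N)\ge R(\pi_D,N)\ge\tfrac7{10}R^*(k,N).
\end{equation}
By \eqref{eq:main}, the worst-case ratio $\sup_N R^*(k,N)/H_k$ is $1+(1+o(1))\log\log k/\log k$. The last inequality in \eqref{eq:main} needs some condition on $N$, since $R^*(k,1)=H_k$.

It is convenient to work in a more general model. In a \emph{protocol}, $k$ players hold independent private random variables $\omega_1,\dots,\omega_k$, which are independent of a public seed $Z$. In round $n$, player $i$ emits a bit $\xi_{i,n}$ that is a function of $(\omega_i,Z,X_{1:n-1})$. Everyone then observes $X_n=\sum_i\xi_{i,n}$. The rate of an $N$-round protocol is $H(X_{1:N}\mid Z)/N$. By \eqref{eq:rate}, every policy is a protocol of the same rate, with $\omega_i=\theta_i$.

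Section~\ref{sec:upper} proves the first inequality of \eqref{eq:main}, together with \eqref{eq:ratio}. Section~\ref{sec:codes} constructs two codes. Section~\ref{sec:policy} assembles them into the coordinated policy and proves the last inequality of \eqref{eq:main}. Three technical lemmas are proved in the appendix.

\section{Upper Bounds on the Rate of Adaptive Policies}
\label{sec:upper}

An answer of high entropy must have high variance. Indeed, for an integer-valued $X$, adding an independent uniform variable and comparing with a Gaussian gives the standard bound
\begin{equation}\label{eq:maxent}
H(X)\le\tfrac12\log\big(2\kappa(\Var X+\tfrac1{12})\big).
\end{equation}
The next lemma shows that an answer of high variance reveals much about the individual players. Theorem~\ref{thm:upper} then uses the fact that the total revealed about individuals cannot exceed the total learned.

\begin{lem}\label{lem:pinsker}
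Let $\xi_1,\dots,\xi_k$ be bits with any joint distribution, and let $X=\sum_i\xi_i$. Then
\[
\sum_{i=1}^k I(\xi_i;X)\ge\frac{2\log e}{k}\Var X .
\]
\end{lem}
\begin{proof}
Put $e_i=E[\xi_i\mid X]-E[\xi_i]$. The information $I(\xi_i;X)$ is the expected divergence between Bernoulli laws with means $E[\xi_i\mid X]$ and $E[\xi_i]$. By Pinsker's inequality it is at least $2(\log e)E[e_i^2]$. Since $\sum_ie_i=X-E[X]$, the Cauchy--Schwarz inequality gives $\sum_ie_i^2\ge(X-E[X])^2/k$.
\end{proof}

\begin{thm}\label{thm:upper}
Let $R$ be the rate of any $k$-player protocol with any number of rounds, and let $h=R\ln2$. Then
\begin{equation}\label{eq:upper}
e^{2h}\le\kappa\big(kh+\tfrac16\big).
\end{equation}
Consequently, as $k\to\infty$,
\begin{equation}\label{eq:upperasym}
R\le H_k+\tfrac12\log\ln k+O\Big(\frac{\log\log k}{\log k}\Big).
\end{equation}
\end{thm}
\begin{proof}
The answers are determined by $\omega_{1:k}$ and $Z$, and the $\omega_i$ are independent given $Z$. Also, $\xi_{i,n}$ is a function of $(\omega_i,Z,X_{1:n-1})$. Therefore
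\begin{equation}\label{eq:balance}
\begin{split}
NR=I(\omega_{1:k};X_{1:N}\mid Z)&\ge\sum_{i=1}^kI(\omega_i;X_{1:N}\mid Z)
=\sum_{n=1}^N\sum_{i=1}^kI(\omega_i;X_n\mid Z,X_{1:n-1})\\
&\ge\sum_{n=1}^N\sum_{i=1}^kI(\xi_{i,n};X_n\mid Z,X_{1:n-1}).
\end{split}
\end{equation}
Let $\bar v=\frac1N\sum_nE[\Var(X_n\mid Z,X_{1:n-1})]$. Applying Lemma~\ref{lem:pinsker} conditionally on each history turns \eqref{eq:balance} into $\bar v\le kh/2$. The chain rule, \eqref{eq:maxent} and Jensen's inequality give $h\le\frac12\ln(2\kappa(\bar v+\frac1{12}))$. These two bounds imply \eqref{eq:upper}.

Each answer takes at most $k+1$ values, so $h\le\ln(k+1)$. Substituting this in the right side of \eqref{eq:upper} gives $h\le\frac12\ln k+O(\ln\ln k)$. Substituting once more gives
\[
e^{2h}\le\frac{\kappa k}{2}\big(\ln k+O(\ln\ln k)\big),
\]
and \eqref{eq:upperasym} follows from \eqref{eq:Hk}.
\end{proof}

The theorem also improves the approximation guarantee for each fixed $k$.

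\begin{coro}\label{cor:ratio}
For all $k\ge1$ and $N\ge1$, we have $R^*(k,N)\le\frac{10}7H_k$.
\end{coro}
\begin{proof}
Let $x=\frac57\ln(4k)$. By \eqref{eq:Hk}, it is enough to show that $h\le x$ in Theorem~\ref{thm:upper}.

Suppose that $k\le28$. The function $7\ln(k+1)-5\ln(4k)$ first decreases and then increases. It is negative at $k=1$ and at $k=28$, because $2^7<4^5$ and $29^7<112^5$. Hence $h\le\ln(k+1)\le x$.

Suppose that $k\ge29$, so that $x>3.39$. Since $4k=e^{7x/5}$,
\[
\frac{e^{2x}}{kx+1/6}\ge\frac{4e^{3x/5}}{x+0.01}\ge\frac{4e^{2.034}}{3.4}>8.9>\kappa .
\]
Here we used that the second expression increases for $x\ge5/3$. The function $e^{2h}/(kh+\frac16)$ increases for $h\ge\frac12$, so \eqref{eq:upper} forces $h<x$.
\end{proof}

We next apply the theorem to coin weighing, where a weighing returns the number of counterfeit coins in a chosen subset.

\begin{coro}\label{cor:coins}
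Consider an adaptive, possibly randomized, strategy that makes at most $N$ weighings of $M$ coins. Suppose that it identifies the counterfeit coins with error probability $o(1)$ on every admissible input.
\begin{enumerate}
\item[(a)] If every subset is admissible and $M\to\infty$, then $N\ge(2-o(1))M/\log M$.
\item[(b)] If the admissible subsets are those of size $d$, where $d\to\infty$ and $M\ge2d$, then $N\ge(2-o(1))\log\binom Md/\log d$.
\end{enumerate}
\end{coro}
\begin{proof}
By \eqref{eq:upperasym}, a $k$-player protocol has rate at most $(\frac12+o(1))\log k$. For (a), regard each coin as a player holding a fair bit. Fano's inequality shows that the answers have entropy at least $(1-o(1))M$ given the seed.

For (b), by passing to subsequences we may assume that $M/d$ tends to infinity or is bounded. In the first case, form $d$ piles of $\lfloor M/d\rfloor$ coins, and make one uniformly chosen coin in each pile counterfeit. The piles are the players. By Fano's inequality the answers have entropy at least $(1-o(1))d\log\lfloor M/d\rfloor=(1-o(1))\log\binom Md$.

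In the second case, put $s=\lceil M^{2/3}\rceil$. Take as players $M-2s$ coins, each independently counterfeit with probability $(d-s)/(M-2s)$. One weighing reveals the number of counterfeits, which lies in $[d-2s,d]$ with probability $1-o(1)$. Add $2s$ simulated coins that bring this number to $d$, and run the strategy. The recovered input has entropy $(1-o(1))\log\binom Md=\Theta(M)$, and $\log(M-2s)\sim\log d$. Fano's inequality again gives the claim.
\end{proof}

\section{Explicit Construction of Two Codes}
\label{sec:codes}

To match Theorem~\ref{thm:upper}, most players must emit correlated bits whose sum has variance about $\phi k/4$, with $\phi\approx\ln k$. One player can arrange this by sending the others private instructions, which cost about $\phi/2$ nats per round in total. Section~\ref{sec:lanes} constructs private links with total capacity about $\frac12\ln k$ nats per round, using only $o(k)$ players at a time. Section~\ref{sec:coord} constructs the instructions.

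From now on $k$ is sufficiently large. We fix
\[
m=\lfloor\log k-\log\log k\rfloor,\qquad L=2^m,\qquad \Delta=\sqrt m\,(\log m)^{3/2},\qquad \delta=m^{-2},\qquad \ell=k^6 .
\]
Thus $L=\Theta(k/m)$, $L\le k/m$ and $\log k=m+O(\log m)$. A \emph{frame} is a sequence of $L$ rounds, indexed by $\F_2^m$. A \emph{block} is a sequence of $\ell$ frames.

\subsection{A code for pairwise sums}
\label{sec:lanes}

For $g:\F_2^m\to\mathbb R$, write $\widehat g(a)=\sum_xg(x)(-1)^{a\cdot x}$. Let $|a|$ denote Hamming weight.

\begin{lem}\label{lem:lanes}
There are a set $\Lambda\subset\F_2^m$ of size $J\ge(1-2m^{-2})L$, a power of two $Q$ with $\log Q=m/2-O(\Delta)$, and functions $g_{a,u}:\F_2^m\to\{0,1\}$ for $a\in\Lambda$ and $0\le u<Q$, such that
\[
\widehat{g_{a,u}}(a)=\frac{Lu}{2Q},\qquad \widehat{g_{a,u}}(a')=0\quad\text{for all }a'\in\Lambda\setminus\{a\}.
\]
\end{lem}
\begin{proof}
Let $t=\sqrt{m\ln m}$ and $\Lambda=\{a:m/2-t\le|a|\le m/2+t\}$. Hoeffding's inequality gives the bound on $J$.

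Fix $a\in\Lambda$. Consider the linear subspaces that contain $a$, are supported within the support of $a$, and have all nonzero weights greater than $2t$. One such subspace is $\{0,a\}$. Take a maximal one. Every vector supported within the support of $a$ is within distance $2t$ of it, as otherwise that vector could be adjoined. The subspace therefore has at least $2^{|a|}/(m+1)^{2t}$ elements. So it contains a subspace $U_a\ni a$ of dimension
\[
r=\lfloor m/2-t-2t\log(m+1)\rfloor=m/2-O(\Delta).
\]
If $a'\in U_a\setminus\{a\}$, then $|a'|=|a|-|a+a'|<m/2-t$. Hence $U_a\cap\Lambda=\{a\}$.

Put $Q=2^{r-1}$. The orthogonal complement $U_a^\perp$ has $2Q$ cosets, each of size $L/(2Q)$. The character $(-1)^{a\cdot x}$ is constant on each coset, and it equals $+1$ on exactly $Q$ of them. Let $g_{a,u}$ be the indicator of the union of $u$ of these $Q$ cosets. Then $\widehat{g_{a,u}}(a)=Lu/(2Q)$. Since $g_{a,u}$ is invariant under translation by $U_a^\perp$, its transform vanishes outside $U_a$.
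\end{proof}

We call the elements of $\Lambda$ \emph{lanes}. Put $q=Q/2^{\lceil\log m\rceil}$, which is a power of two with $\log q=m/2-O(\Delta)$. During a frame, each lane $a$ has a sender, who emits $g_{a,u_a}$, and a receiver, who emits $g_{a,v_a}$. Their total contribution to the answers is
\begin{equation}\label{eq:V}
V=\sum_{a\in\Lambda}(g_{a,u_a}+g_{a,v_a}),\qquad\text{and}\qquad \widehat V(a)=\frac{L}{2Q}(u_a+v_a)\quad(a\in\Lambda).
\end{equation}
So a receiver who learns $V$ also learns $u_a$. The next lemma shows that $V$ has hardly more entropy than the receivers put into it.

\begin{lem}\label{lem:V}
Let the $u_a$ be uniform on $\{0,\dots,q-1\}$ and the $v_a$ uniform on $\{0,\dots,Q-1\}$, all independent. Then
\[
J\log Q\le H(V)\le J\log Q+O(L/m),
\]
and each coordinate of $V$ has variance at most $J/2$.
\end{lem}
\begin{proof}
Given the $u_a$, the vector $V$ determines the $v_a$. This gives the lower bound. For the upper bound, note that $V$ is determined by $\widehat V$. Each coefficient in $\Lambda$ takes fewer than $Q+q$ values, and $\log(Q+q)\le\log Q+2/m$. There are at most $2L/m^2$ other coefficients. Each is an integer of absolute value at most $2L^2$, and so has entropy $O(m)$. Finally, each coordinate of $V$ is a sum of $2J$ independent bits.
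\end{proof}

\subsection{A code for correlated words}
\label{sec:coord}

By the prime number theorem with its classical error term, there is a prime $k'\in[k-k/\log k,\,k]$. Let $K=k'-2J$, so that $K=k(1-O(1/m))$.

For a parameter $\phi\in[1,\ln k]$, let $S$ take values in $\{0,\dots,K\}$ with
\[
P(S=s)\propto\exp\Big(-\frac{2(s-K/2)^2}{\phi K}\Big).
\]
Given $S$, let $\xi\in\{0,1\}^K$ be uniform among the vectors of weight $S$. Lemma~\ref{lem:law} in the appendix shows that, uniformly in $\phi$,
\begin{equation}\label{eq:law}
H(S)=\tfrac12\log(\kappa\phi K/2)+O(k^{-1/2}),\qquad \Var S\le\phi K,\qquad K-H(\xi)\le\tfrac\phi2\log e .
\end{equation}

Let $\Xi$ be a $K\times L$ matrix whose columns are independent copies of $\xi$, and let $\Xi_1,\dots,\Xi_K$ be its rows. Let $V$ be distributed as in Lemma~\ref{lem:V}, independently of $\Xi$. Define
\[
Y=V+\sum_{i=1}^K\Xi_i,\qquad \alpha_i=L-H(\Xi_i\mid\Xi_{1:i-1}),\qquad \beta_i=I(\Xi_i;Y\mid\Xi_{1:i-1}).
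\]
The chain rule gives $\sum_i\alpha_i=L(K-H(\xi))$ and $\sum_i\beta_i=H(Y)-H(V)$.

We have $H(Y)\ge H(Y\mid V)=LH(S)$. Each coordinate of $Y$ has variance $O(k\log k)$, so \eqref{eq:maxent} gives $H(Y)\le L(m/2+O(\log m))$. Combining these facts with \eqref{eq:law} and Lemmas~\ref{lem:lanes} and~\ref{lem:V}, we obtain
\begin{align}
\sum_i(\alpha_i+\beta_i)&\le L\Big(\tfrac\phi2\log e+O(\Delta)\Big),\label{eq:cost}\\
\sum_i\beta_i+J\log Q&\ge L\big(H(S)-O(1/m)\big).\label{eq:gain}
\end{align}
The first estimate will bound the length of the instructions, and the second will bound the rate.

Put $M_i=\lceil2^{\ell(\beta_i-2\delta)}\rceil$ and $\eta=K\big(k^2/(\ell\delta^2)+2^{-\ell\delta}\big)$. In the next lemma, the messages $\mu_1,\dots,\mu_K$ are independent, $\mu_i$ is uniform on $\{1,\dots,M_i\}$, and the messages are independent of the codebook.

\begin{lem}\label{lem:coord}
There is a random codebook $\mathcal E$ such that $(\mathcal E,\mu_{1:K})$ determines words $\bx_i\in\{0,1\}^{\ell L}$ and positive integers $\rho_i$, for $1\le i\le K$, with the following properties.
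\begin{enumerate}
\item[(a)] The word $\bx_i$ is a function of $(\mathcal E,\mu_i,\rho_i)$.
\item[(b)] With probability at least $1-\eta$, we have $\rho_i\le2^{\lceil\ell(\alpha_i+2\delta)\rceil}$ for all $i$.
\item[(c)] Let $\mathbf v$ consist of $\ell$ independent copies of $V$, independent of $(\mathcal E,\mu_{1:K})$. Then $\mu_{1:K}$ can be recovered from $\mathcal E$ and $\by=\mathbf v+\sum_i\bx_i$ with probability at least $1-\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\ell$ independent copies of $(\Xi,Y)$, let $P_i(\cdot\mid\bx_{1:i-1})$ be the law of row $i$ given the earlier rows. It has full support. Let $\widetilde P_i(\cdot\mid\bx_{1:i-1},\by)$ be the law of row $i$ given the earlier rows and the copies of $Y$.

The codebook consists of independent standard exponential variables $E_{i,\nu}(x)$, for $1\le i\le K$, $1\le\nu\le M_i$ and $x\in\{0,1\}^{\ell L}$. Define successively
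\[
x_i(\nu)=\operatorname*{arg\,min}_x\frac{E_{i,\nu}(x)}{P_i(x\mid\bx_{1:i-1})},\qquad \bx_i=x_i(\mu_i).
\]
Let $\rho_i$ be the rank of $E_{i,\mu_i}(\bx_i)$ in the increasing ordering of the numbers $E_{i,\mu_i}(x)$. That ordering depends only on $\mathcal E$ and $\mu_i$, which proves (a).

By Lemma~\ref{lem:race} in the appendix, the words together with $\by$ have exactly the law of $\ell$ independent copies of $(\Xi,Y)$. The same lemma gives
\[
E[\rho_i-1\mid\bx_{1:i}]\le2^{\ell L}P_i(\bx_i\mid\bx_{1:i-1}).
\]
Now consider
\[
G_i=\log\big(2^{\ell L}P_i(\bx_i\mid\bx_{1:i-1})\big),\qquad
G_i'=\log\frac{\widetilde P_i(\bx_i\mid\bx_{1:i-1},\by)}{P_i(\bx_i\mid\bx_{1:i-1})}.
\]
Each is a sum of $\ell$ i.i.d.\ terms, with means $\alpha_i$ and $\beta_i$ respectively. By Lemma~\ref{lem:moment} in the appendix, each term has variance at most $(2L+6)^2\le k^2$. By Chebyshev's inequality, each of the events $G_i>\ell(\alpha_i+\delta)$ and $G_i'\le\ell(\beta_i-\delta)$ has probability at most $k^2/(\ell\delta^2)$.

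Given $\bx_{1:i}$ with $G_i\le\ell(\alpha_i+\delta)$, Markov's inequality bounds the probability that $\rho_i-1\ge2^{\ell(\alpha_i+2\delta)}$ by $2^{-\ell\delta}$. Summing over $i$ proves (b).

For (c), decode the messages in order. Knowing $\mu_{1:i-1}$, the decoder can compute $\bx_{1:i-1}$ and every candidate $x_i(\nu)$. It looks for a unique $\nu$ such that
\[
\widetilde P_i(x_i(\nu)\mid\bx_{1:i-1},\by)>2^{\ell(\beta_i-\delta)}P_i(x_i(\nu)\mid\bx_{1:i-1}).
\]
The true message passes this test unless $G_i'\le\ell(\beta_i-\delta)$. For $\nu\ne\mu_i$, the variables $E_{i,\nu}$ play no part in forming the words or $\by$. Given the messages, the words and $\by$, the candidate $x_i(\nu)$ therefore has law $P_i(\cdot\mid\bx_{1:i-1})$. It passes with probability at most $2^{-\ell(\beta_i-\delta)}$. Since $M_i-1\le2^{\ell(\beta_i-2\delta)}$, some false candidate passes with probability at most $2^{-\ell\delta}$. A union bound over the first incorrectly decoded index proves (c).
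\end{proof}

We call $(\mu_i,\rho_i)$ the $i$th \emph{instruction}. On the event in (b), the $K$ instructions fit into fields of fixed lengths, whose total is
\[
b=\sum_i\big(\lceil\log M_i\rceil+\lceil\ell(\alpha_i+2\delta)\rceil\big)\le\ell\sum_i(\alpha_i+\beta_i+2\delta)+2K .
\]
Since $K\delta=O(L/m)$, the estimate \eqref{eq:cost} gives $b\le\ell L(\frac\phi2\log e+O(\Delta))$. On the other hand, $\ell J\log q\ge\ell L(m/2-O(\Delta))$. The implied constants do not depend on $\phi$. We may therefore fix an absolute constant $C>0$ such that the choice $\phi=(m-C\Delta)\ln2$, which lies in $[1,\ln k]$, ensures
\begin{equation}\label{eq:fits}
b\le\ell J\log q .
\end{equation}
For this choice, $\phi=(1-O(\Delta/m))\ln k$. By \eqref{eq:Hk} and \eqref{eq:law},
\begin{equation}\label{eq:HS}
H(S)\ge H_k+\tfrac12\log\ln k-O(\Delta/m).
\end{equation}

\section{The Coordinated Policy for Localizing Multiple Objects}
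\label{sec:policy}

Section~\ref{sec:description} describes a protocol and the policy that simulates it. Section~\ref{sec:rate} computes their rates. The public seed, and each player's private variable, is split into as many independent random variables as we need.

\subsection{Description of the coordinated policy}
\label{sec:description}

\paragraph{Roles.} Identify $k'$ of the players with the field $\F_{k'}$. The other players always emit zero. There are also $k'$ roles, indexed by $\F_{k'}$: one sender and one receiver for each lane, and $K$ \emph{followers}. We let role $0$ be a sender, and call its occupant the \emph{leader}.

The protocol has stages $0,1,\dots,B$, where $B=m^2$. Each stage has one block for each of the $k'(k'-1)$ affine bijections $\tau$ of $\F_{k'}$. In that block, player $\tau(c)$ takes role $c$. Thus every ordered pair of distinct players occupies every ordered pair of distinct roles exactly once per stage. The number of rounds is
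\[
N_1=(B+1)k'(k'-1)\ell L .
\]

\paragraph{Instructions.} Each block of stages $1,\dots,B$ has its own independent public codebook from Lemma~\ref{lem:coord}. Before the protocol starts, the leader of that block privately draws the messages $\mu_{1:K}$ and computes the $K$ instructions. If a rank is too large for its field, the leader fills the field with zeros.

Fix distinct players $j$ and $j'$. In each stage they act once as leader and $i$th follower, for every $i$. So $j$ has $b$ bits of instructions for $j'$ per stage. They also act once as sender and receiver on each lane. This gives $\ell J$ \emph{slots} from $j$ to $j'$ per stage, where a slot is one lane during one frame.

Each slot carries a \emph{payload} $w\in\{0,\dots,q-1\}$. By \eqref{eq:fits}, the instructions from $j$ to $j'$ for stage $s+1$ fit into the payloads from $j$ to $j'$ in stage $s$. We place them there in a fixed order. Unused bits, and all payloads of stage $B$, are zero.

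\paragraph{Emitted bits.} Each slot has an independent public shift $z$, uniform on $\{0,\dots,q-1\}$. In a slot on lane $a$, the sender emits $g_{a,u}$ with $u=(w+z)\bmod q$. The receiver privately draws a \emph{mask} $v$, uniform on $\{0,\dots,Q-1\}$, and emits $g_{a,v}$.

In stage $0$ the followers emit zeros. In a block of a later stage, follower $i$ emits the word that Lemma~\ref{lem:coord}(a) assigns to the instruction it received in the preceding stage.

\paragraph{Decoding.} After a block of stage $s\ge1$, everyone applies the decoder of Lemma~\ref{lem:coord}(c), computes the followers' words, and subtracts them from the answers. In stage $0$ there is nothing to subtract. By \eqref{eq:V}, the remainder gives $u+v$ for every slot of the block. The receiver knows $v$ and $z$, and so obtains $w$. Whenever a computation produces an invalid value, a fixed default is used.

\paragraph{The policy.} Write $k^3F_0(\theta_i)=c_i+\omega_i$, where $c_i$ is an integer and $\omega_i\in[0,1)$. The \emph{labels} $c_i$ are uniform on $\{0,\dots,k^3-1\}$, the $\omega_i$ are uniform on $[0,1)$, and all of them are independent.

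The policy $\pi_C$ spends its first $k^3$ questions counting the objects with each label. If two objects share a label, it asks only the empty question afterwards. Otherwise it regards the objects, in order of label, as $k$ players with independent uniform private variables.

Any round of a protocol can now be posed as a question. Include a point if its label belongs to a player and that player would emit $1$ with the point's fractional part as its private variable. The policy performs $\lfloor(N-k^3)/N_1\rfloor$ independent runs of the protocol, and leaves any remaining questions empty.

\subsection{The rate of the coordinated policy}
\label{sec:rate}

\begin{thm}\label{thm:lower}
For all sufficiently large $k$ and all $N\ge k^{10}$,
\[
R(\pi_C,N)\ge H_k+\tfrac12\log\ln k-O\Big(\frac{(\log\log k)^{3/2}}{\sqrt{\log k}}\Big).
\]
\end{thm}
\begin{proof}
We first show that the answers of one run determine, with high probability, all of its messages and masks. We then count these to bound the entropy of the answers.

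Consider an ideal run, in which every follower emits the word its leader intended. Senders and receivers behave identically in the ideal and actual runs, because their bits do not depend on the answers.

The payloads are functions of the codebooks and messages, and the shifts are independent and uniform. Hence the values $u$ of all slots are independent and uniform, and jointly independent of the codebooks, messages and masks. In each block, the contribution of the lanes thus consists of $\ell$ independent copies of $V$, independent of that block's codebook and messages. The decoder of Lemma~\ref{lem:coord}(c) does not use the shifts, so the lemma applies to every block of stages $1,\dots,B$ of the ideal run.

Say that the ideal run fails if, in some block, a rank is too large or the decoder errs. By a union bound, this has probability at most
\begin{equation}\label{eq:error}
P_e=2\eta Bk'(k'-1)=O(m^6k^5/\ell)=O(m^6/k).
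\end{equation}
If the ideal run does not fail, then the actual run coincides with it. This follows by induction on the stage, since correct decoding in stage $s$ delivers the correct instructions for stage $s+1$.

In that case an observer who knows $Z$ and the answers recovers all messages. From the messages and codebooks it computes all payloads, and from the shifts it then computes $u$ for each slot. It also knows $u+v$, so it recovers every mask.

Let $W$ be the list of all messages and masks of stages $1,\dots,B$. It is uniformly distributed and independent of $Z$. By the definition of $M_i$ and by \eqref{eq:gain},
\begin{align*}
H(W)&=Bk'(k'-1)\Big(\sum_i\log M_i+\ell J\log Q\Big)\\
&\ge Bk'(k'-1)\,\ell\Big(\sum_i\beta_i-2K\delta+J\log Q\Big)\\
&\ge\frac{B}{B+1}\,N_1\big(H(S)-O(1/m)\big).
\end{align*}
For the answers of one run, Fano's inequality gives
\[
H(X_{1:N_1}\mid Z)\ge I(W;X_{1:N_1}\mid Z)\ge(1-P_e)H(W)-1 .
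\]
Since $H(S)=O(m)$ and $B=m^2$, the protocol has rate at least $H(S)-O(1/m)$.

We now turn to the policy. The labels are distinct with probability at least $1-1/k$. Given distinct labels, the entropies of the independent runs add. We have $N_1\le2mk^9$, so for $N\ge k^{10}$ the runs occupy all but a fraction $O(m/k)$ of the questions. By \eqref{eq:rate},
\[
R(\pi_C,N)\ge\big(1-O(m/k)\big)\big(H(S)-O(1/m)\big)\ge H(S)-O(1/m).
\]
The theorem follows from \eqref{eq:HS}, because $\Delta/m=(\log m)^{3/2}/\sqrt m$.
\end{proof}

This completes the proof of \eqref{eq:main}. The same arguments apply to the binary adder channel, in which $k$ users each send a bit and the receiver observes the integer sum.

\begin{coro}\label{cor:mac}
With noiseless output feedback to all users and the average error criterion, the sum capacity of the $k$-user binary adder channel is $H_k+\frac12\log\ln k+o(1)$ as $k\to\infty$.
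\end{coro}
\begin{proof}
A feedback code is a protocol in which the $\omega_i$ are the users' messages. The upper bound therefore follows from Theorem~\ref{thm:upper} and Fano's inequality.

For the lower bound, fix a large $k$ and let $\ell\to\infty$ in the protocol of Section~\ref{sec:description}. All its estimates remain valid for $\ell\ge k^6$, and $P_e\to0$ by \eqref{eq:error}. Take each user's message to be its share of $W$. Fix the seed and the masks of stage $0$ to values for which the average error is at most $P_e$. The resulting deterministic code has sum rate $H(W)/N_1\ge H(S)-O(1/m)$.
\end{proof}

\section{Conclusion}

We have shown that, for $N\ge k^{10}$, adaptivity is worth $\frac12\log\ln k+o(1)$ bits per question, and that it is never worth more. The dyadic policy, which asks all its questions in parallel, is therefore optimal to first order among all policies.

Several questions remain open. We do not know how large $N$ must be for the full gain to appear, and we have not tried to minimize the exponent $10$. We also do not claim that $\frac{10}7$ is the best constant valid for every $k$. Finally, the coordinated policy searches exponentially large codebooks. It would be interesting to know whether the greedy policy, or any efficiently computable policy, attains the same rate.

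\appendix
\section{Lemmas and Proofs}

\begin{lem}\label{lem:law}
For large $k$, the estimates \eqref{eq:law} hold uniformly in $\phi\in[1,\ln k]$.
\end{lem}
\begin{proof}
Put $\sigma^2=\phi K/4$ and $T=S-K/2$. For $j=0,2,4$, the function $x^je^{-x^2/2\sigma^2}$ has total variation $O(\sigma^j)$. Its integral over $|x|\ge K/2=\sigma\sqrt{K/\phi}$ is also $O(\sigma^j)$. Its sum over the possible values of $T$ therefore differs from its integral over $\mathbb R$ by $O(\sigma^j)$.

It follows that the normalizing constant of the law of $S$ is $\mathcal Z=\sigma\sqrt{2\kappa/e}\,(1+O(1/\sigma))$, and that
\[
E[T^2]=\sigma^2(1+O(1/\sigma)),\qquad E[T^4]=O(\sigma^4).
\]
This gives the variance bound. It also gives
\[
H(S)\ln2=\ln\mathcal Z+\frac{E[T^2]}{2\sigma^2}=\tfrac12\ln(2\kappa\sigma^2)+O(1/\sigma),
\]
which is the first estimate.

For the last estimate, let $h_2$ be the binary entropy function in nats. We use the inequality $\binom Ks\ge e^{Kh_2(s/K)}/\sqrt{2K}$, which follows from \cite[Lemma~17.5.1]{CT} for $0<s<K$ and is trivial at the endpoints. We also use
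\[
\ln2-h_2\Big(\frac{1+x}2\Big)=\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)}\le\frac{x^2}2+x^4\qquad(|x|\le1).
\]
Since $H(\xi)=H(S)+E[\log\binom KS]$, taking $x=2T/K$ gives
\begin{align*}
(K-H(\xi))\ln2&\le\frac{2E[T^2]}K+\frac{16E[T^4]}{K^3}+\tfrac12\ln(2K)-H(S)\ln2\\
&=\frac\phi2+\frac12\ln\frac{4}{\kappa\phi}+o(1).
\end{align*}
This is at most $\phi/2$ for large $k$, because $\kappa\phi>8$.
\end{proof}

The next lemma is the finite form of the exponential race used in \cite{LE,LA}.

\begin{lem}\label{lem:race}
Let $P$ be a strictly positive distribution on a finite set $\mathcal X$, and let $E(x)$, $x\in\mathcal X$, be independent standard exponential variables. Let $x^*$ minimize $E(x)/P(x)$, and let $\rho$ be the rank of $E(x^*)$ among all the $E(x)$. Then $x^*$ has law $P$, and $E[\rho-1\mid x^*]\le|\mathcal X|P(x^*)$.
\end{lem}
\begin{proof}
The variables $E(x)/P(x)$ are independent exponentials with rates $P(x)$. Hence $x^*$ has law $P$, and the minimum $T$ is a standard exponential independent of $x^*$. Given $(x^*,T)$, each other $E(x)$ equals $P(x)T$ plus a standard exponential. It is therefore smaller than $E(x^*)=P(x^*)T$ with probability at most $P(x^*)T$. Summing over $x$ and averaging over $T$ proves the bound.
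\end{proof}

\begin{lem}\label{lem:moment}
Let $U$ take at most $2^L$ values, let $U'$ be any discrete random variable, and let $T=-\log P(U\mid U')$. Then $E[T^2]\le(L+3)^2$.
\end{lem}
\begin{proof}
For $u\ge0$ we have $P(T>L+u)\le2^L2^{-L-u}=2^{-u}$. Hence $E[\max(T-L,0)^2]\le2/(\ln2)^2<9$. Since $T\ge0$, the claim follows from the triangle inequality in mean square.
\end{proof}

\end{document}
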